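# Kamada–Kawai embeddings from a random sample and one least-squares step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi, Cohen-Addad, Hopkins, Jayaram and Lattanzi gave an approximation algorithm for Kamada–Kawai multidimensional scaling whose running time is quasi-polynomial in the aspect ratio $\Delta$. Their proof rounds the Sherali–Adams hierarchy. We give a short, self-contained proof of a stronger statement, with no linear programming. The algorithm guesses the positions of a few random points, reads off a direction for every pair, and solves a least-squares problem. The analysis uses the triangle inequality, one volume comparison and a union bound. A variant runs in time polynomial in $\Delta$.

## 1. Problem and results

The input consists of a dimension $k$ and numbers $d_{ij}=d_{ji}\in[1,\Delta]$ for distinct $i,j\in[n]$. They need not form a metric. We put $d_{ii}=0$. The Kamada–Kawai cost of $y_1,\dots,y_n\in\mathbb R^k$ is

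$$
\operatorname{cost}(y)=\frac1{n^2}\sum_{i\ne j}\Big(1-\frac{\|y_i-y_j\|}{d_{ij}}\Big)^2,
\qquad \mathrm{OPT}=\min_y\operatorname{cost}(y)\le 1 .
$$

Averaging over distinct pairs instead multiplies all costs by $n/(n-1)\le2$, which affects only the constants below.

### Previous results

Demaine, Hesterberg, Koehler, Lynch and Urschel [1] proved that the problem is NP-hard. For fixed $k$ they obtained cost $\mathrm{OPT}+\varepsilon$ in time $n^2\,2^{\operatorname{poly}(\Delta/\varepsilon)}$.

For large $\Delta$, the best result I know is the main theorem of Bakshi, Cohen-Addad, Hopkins, Jayaram and Lattanzi [2, §5]. With probability $0.99$, their algorithm achieves the cost below in time $(n\Delta/\varepsilon)^{O(k\tau)}$. A further argument [2, §9] reduces the time to $n^{O(1)}(\Delta/\varepsilon)^{O(k\tau)}$. Here $\lambda=\log(\log(\Delta)/\varepsilon)$, and logarithms are read as being at least $1$.

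| dimension | cost in [2] | $\tau$ |
|---|---|---|
| $k=1$ | $O(\sqrt{\mathrm{OPT}}\,\log(\Delta/\varepsilon))+\varepsilon$ | $O(\lambda\log(\Delta/\varepsilon)/\varepsilon)$ |
| $k=2$ | $O(\sqrt{\mathrm{OPT}}\,\log(1/\varepsilon)\log(\Delta/\varepsilon))+\varepsilon$ | $O(\lambda^2\log(\Delta/\varepsilon)/\varepsilon)$ |
| $k\ge3$ | $O(\mathrm{OPT}^{1/k}\log(\Delta/\varepsilon))+\varepsilon$ | $O(k\lambda\,(\log(\Delta/\varepsilon)/\varepsilon)^{k/2})$ |

I know of no other proof of this theorem. Later approximation schemes concern different objectives: squared additive error [3] and the number of violated distances [4, 5].

### What is new

Throughout, let
$$K=\max(k,2),\qquad L=\ln(9\Delta).$$

**Theorem 1.** *There are an absolute constant $C$ and a randomized algorithm that, given $d$, $k$ and $\varepsilon\in(0,1)$, outputs with probability at least $0.99$ an embedding $y$ in $\mathbb R^k$ with*
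$$
\operatorname{cost}(y)\le C\,(L\cdot\mathrm{OPT})^{2/(K+2)}+\varepsilon .
$$
*It runs in time $n^3\,(2k\Delta/\varepsilon)^{O(kT)}$, where $T=\lceil L\,(C/\varepsilon)^{K/2}\rceil$.*

This implies every case of the theorem of [2], including its faster running time. Indeed, $L=O(\log(\Delta/\varepsilon))$, and:

- For $k\le2$, the cost is $O(\sqrt{L\cdot \mathrm{OPT}})+\varepsilon$, and $T=O(L/\varepsilon)=O(\tau)$.
- For $k\ge3$, we have $2/(k+2)>1/k$, so $(L\cdot\mathrm{OPT})^{2/(k+2)}\le L\cdot\mathrm{OPT}^{1/k}$. With $k$ constant, as in [2], $T=O(L/\varepsilon^{k/2})=O(\tau)$.

The comparison of running times is even uniform in $k$ once $\log(\Delta/\varepsilon)\ge C^3$, since then $kT=O(\tau)$ with an absolute constant.

Section 2 contains the whole proof of Theorem 1. Section 3 is an optional supplement that improves the dependence on $\Delta$ from quasi-polynomial to polynomial.

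**Theorem 2.** *For fixed $k$ and $\varepsilon$, the guarantee of Theorem 1 can be achieved in time $O(n^3\Delta^{c})$, where $c$ depends only on $k$ and $\varepsilon$.*

### The idea, and credit

A single misplaced pair can incur a loss of order $\Delta^2$, so placing most points well is not enough. We therefore estimate only the *direction* of each pair in an optimal embedding. A wrong direction is off by at most $2$, and least squares turns directions that are good on average into a good embedding.

This removes several parts of [2]: the Sherali–Adams program, its conditioning and rounding, the transfer of quantiles between the program and the optimum, the discretization of the whole optimum, and the sparsification of the program. One integral replaces the multiscale quantile lemma of [2].

Two ideas come from [2]. Most input distances are close to the optimal ones by Markov's inequality, and a typical point is much closer to a random sample than to a typical partner. No result of [2] is used.

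The least-squares step is the Guttman transform from stress majorization [6, 7], and starting it from a landmark layout is a known heuristic [8]. Enumerating over a random sample goes back to dense approximation schemes [9] and is also used in [1]. Combining disjoint balls with exchangeability is standard in the study of nearest neighbours [10].

## 2. Proof of Theorem 1

Let $\operatorname{dir}v=v/\|v\|$, and let $\operatorname{dir}0$ be a fixed unit vector. For all $v$ and all $w\neq0$,
$$
\|\operatorname{dir}v-\operatorname{dir}w\|\le \frac{2\|v-w\|}{\|w\|},\tag{1}
$$
because both directions lie within $\|v-w\|/\|w\|$ of $v/\|w\|$.

### The algorithm

Let $\delta=\sqrt{\varepsilon/C}$, so that $T=\lceil L\delta^{-K}\rceil$. Let
$$\Gamma=\tfrac{\delta}{k}\mathbb Z^k\cap[-4\Delta,4\Delta]^k .$$
Then $|\Gamma|\le(9k\Delta/\delta)^k$, and every vector of norm at most $3\Delta$ is within $\delta/2$ of $\Gamma$.

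> For each $t=1,\dots,T$:
>
> 1. Draw *anchors* $a_1,\dots,a_t\in[n]$ independently and uniformly. For each $i$, let $\sigma(i)$ be an index $s\in[t]$ minimizing $d_{i,a_s}$.
> 2. For each guess $(z_1,\dots,z_t)\in\Gamma^t$, set $u_{ij}=\operatorname{dir}(z_{\sigma(i)}-z_{\sigma(j)})$ and compute a minimizer $y$ of
> $$F(y)=\frac1{n^2}\sum_{i\ne j}\Big\|u_{ij}-\frac{y_i-y_j}{d_{ij}}\Big\|^2 .$$
>
> Output the embedding of least cost among all those computed.

Minimizing $F$ means solving one $n\times n$ linear system per coordinate. There are at most $T|\Gamma|^T$ guesses, each taking $O(kn^3)$ arithmetic operations. This gives the stated running time.

### Two lemmas

**Lemma 1 (directions suffice).** *Let the $u_{ij}$ be any unit vectors, and let $y$ minimize $F$. Then for every embedding $x$,*
$$
\operatorname{cost}(y)\le2\operatorname{cost}(x)+\frac2{n^2}\sum_{i\ne j}\|u_{ij}-\operatorname{dir}(x_i-x_j)\|^2 .
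$$

*Proof.* For a unit vector $u$ and any vector $v$, the triangle inequality gives
$$
\big|1-\|v\|\big|\ \le\ \|u-v\|\ \le\ \big|1-\|v\|\big|+\|u-\operatorname{dir}v\| .
$$
The left inequality shows that $\operatorname{cost}(y)\le F(y)$, and $F(y)\le F(x)$ by minimality. Bound each term of $F(x)$ by the right inequality, with $v=(x_i-x_j)/d_{ij}$, and use $(a+b)^2\le2a^2+2b^2$. ∎

**Lemma 2 (the nearest sample is close).** *Let $p_0,\dots,p_t$ be independent, identically distributed points of $\mathbb R^k$. Put*
$$
\rho_s=\min\Big\{1,\ \min_{r\ne s}\frac{\|p_s-p_r\|}{\|p_s\|}\Big\}\quad\text{if }\ \tfrac12\le\|p_s\|\le\tfrac32\Delta,
$$
*and $\rho_s=0$ otherwise. Then $\mathbb E\,\rho_0^2\le36\,(L/t)^{2/K}$.*

*Proof.* For each $s$ with $\rho_s>0$, let $B_s$ be the open ball with centre $p_s$ and radius $\rho_s\|p_s\|/2$. This radius is at most half the distance from $p_s$ to any other $p_r$, so the balls are disjoint. Every $v\in B_s$ satisfies
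$$\tfrac14\le\tfrac12\|p_s\|\le\|v\|\le\tfrac32\|p_s\|\le\tfrac94\Delta .$$
Hence, with $\omega$ the volume of the unit ball,
$$
\sum_s\omega\Big(\frac{\rho_s}3\Big)^k\le\sum_{s:\,\rho_s>0}\int_{B_s}\frac{dv}{\|v\|^k}\le\int_{1/4\le\|v\|\le9\Delta/4}\frac{dv}{\|v\|^k}=\omega kL .
$$
The $t+1$ variables $\rho_s$ have the same distribution and lie in $[0,1]$. Therefore
$$\mathbb E\,\rho_0^K\le\mathbb E\,\rho_0^k\le \frac{3^kkL}{t+1}\le\frac{6^KL}{t}.$$
Since $K\ge2$, Jensen's inequality gives $\mathbb E\,\rho_0^2\le(\mathbb E\,\rho_0^K)^{2/K}\le 36\,(L/t)^{2/K}$. ∎

### Analysis of the algorithm

Fix an optimal embedding $x$ and a round $t\le T$. Consider the guess in which $z_s$ is a point of $\Gamma$ nearest to $x_{a_s}-x_{a_1}$. Draw $i,j\in[n]$ uniformly, independently of each other and of the anchors. Set
$$\theta=\|u_{ij}-\operatorname{dir}(x_i-x_j)\|\le2,$$
with $\theta=0$ when $i=j$. By Lemma 1, the expected cost of the output is at most $2\,\mathrm{OPT}+2\,\mathbb E\,\theta^2$.

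**Step 1: a union bound.** Call a pair $(a,b)\in[n]^2$ *good* if
$$\tfrac12d_{ab}\le\|x_a-x_b\|\le\tfrac32d_{ab}.$$
Diagonal pairs are good. A pair that is not good has loss greater than $1/4$ under $x$, so a uniform pair fails to be good with probability at most $4\,\mathrm{OPT}$.

Let $G$ be the event that the $2t+1$ pairs $(i,j)$, $(i,a_s)$, $(j,a_s)$, for $s\in[t]$, are all good. Each of these pairs is uniform, so
$$\Pr[\text{not }G]\le12\,t\,\mathrm{OPT}.$$

**Step 2: the error on $G$.** Suppose that $G$ holds and $i\ne j$. Then $\frac12\le\|x_i-x_j\|\le\frac32\Delta$. Let $R_i=\min_s\|x_i-x_{a_s}\|$. By the choice of $\sigma(i)$,
$$
\|x_i-x_{a_{\sigma(i)}}\|\le\tfrac32\min_sd_{i,a_s}\le3R_i,\tag{2}
$$
and likewise for $j$.

Every $x_{a_s}$ is within $\frac32\Delta$ of $x_i$, hence within $3\Delta$ of $x_{a_1}$. So each $z_s$ is within $\delta/2$ of $x_{a_s}-x_{a_1}$. Consequently $z_{\sigma(i)}-z_{\sigma(j)}$ is within $3R_i+3R_j+\delta$ of $x_i-x_j$. Now (1), together with $\theta\le2$, gives
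$$
\theta\le6\min\Big\{1,\frac{R_i}{\|x_i-x_j\|}\Big\}+6\min\Big\{1,\frac{R_j}{\|x_i-x_j\|}\Big\}+4\delta .\tag{3}
$$

**Step 3: taking expectations.** Conditioned on $j$ alone, the points $p_0=x_i-x_j$ and $p_s=x_{a_s}-x_j$, for $s\in[t]$, are independent and identically distributed. Whenever $G$ holds and $i\ne j$, the first minimum in (3) equals the variable $\rho_0$ of Lemma 2. The second minimum is symmetric. Using (3) on $G$ and $\theta\le2$ off $G$, we obtain
$$
\mathbb E\,\theta^2\le48\,t\,\mathrm{OPT}+3\big(2\cdot36^2\,(L/t)^{2/K}+16\,\delta^2\big).
$$
Thus there is an absolute constant $C_0$ such that, for every $t\le T$,
$$
\mathbb E\operatorname{cost}(\text{output})\le C_0\big(t\,\mathrm{OPT}+(L/t)^{2/K}+\delta^2\big).\tag{4}
$$

**Step 4: choosing $t$.** Let $A=(L\cdot\mathrm{OPT})^{2/(K+2)}$. The terms $t\,\mathrm{OPT}$ and $(L/t)^{2/K}$ both equal $A$ at
$$t^*=(L^2/\mathrm{OPT}^K)^{1/(K+2)}\ge1 .$$
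Take $t=\min(T,\lceil t^*\rceil)$, or $t=T$ if $\mathrm{OPT}=0$. Then $t\,\mathrm{OPT}\le2A$ and $(L/t)^{2/K}\le\max(A,\delta^2)$. So the expected cost is at most $3C_0(A+\delta^2)$.

Set $C=300\,C_0$. By Markov's inequality, with probability at least $0.99$ the cost is at most $C(A+\delta^2)=CA+\varepsilon$. This proves Theorem 1. ∎

*Remark on precision.* We counted arithmetic operations and square roots, but exact square roots are not needed. The array $((y_i-y_j)/d_{ij})_{i\ne j}$ is the orthogonal projection of $(u_{ij})_{i\ne j}$ onto a fixed subspace. Hence replacing each $u_{ij}$ by a rational vector within $\delta$ of it changes $\sqrt{\operatorname{cost}(y)}$ by at most $\delta$. It also suffices to compare costs to accuracy $\delta^2$. For rational inputs, these changes affect only $C_0$ and multiply the running time by a polynomial in the bit length.

## 3. Supplement: proof of Theorem 2

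Fix $k$ and $\varepsilon$, so that $T=O(L)$. The algorithm above guesses $O(L)$ bits per anchor. We show that $O(1)$ bits per anchor suffice, by guessing coarse ranks instead of positions.

Let $U$ be a set of $m\le(5k/\delta)^k$ unit vectors such that every unit vector is within $\delta$ of $U$. By (1), the directions of the points of $\frac\delta k\mathbb Z^k\cap[-2,2]^k$ form such a set. Let $q=\lceil m^2/\delta^2\rceil$.

**The new guesses.** A guess is now a table of labels $\ell_{gh}(s)\in\{0,\dots,q\}$, for $g,h\in U$ and $s\in[t]$. Given a guess, let $u_{ij}$ be any $g\in U$ such that
$$\ell_{gh}(\sigma(i))\ge\ell_{gh}(\sigma(j))\quad\text{for all }h\in U,$$
or an arbitrary unit vector if there is no such $g$. The rest of the algorithm is unchanged.

Since $T\le 2L\delta^{-K}$, the total number of guesses is at most
$$2(q+1)^{m^2T}\le2\,(9\Delta)^c,\qquad c=2m^2\delta^{-K}\ln(q+1).$$
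This gives the stated running time.

**A good guess.** Fix the anchors and $g,h\in U$. Define
$$
f(s)=\langle g-h,\,x_{a_s}\rangle,\qquad M(s)=\tfrac1n\big|\{i: f(\sigma(i))<f(s)\}\big|,\qquad\ell_{gh}(s)=\lfloor qM(s)\rfloor .
$$
The label is nondecreasing in $f$. So the equivalence
$$
\ell_{gh}(\sigma(i))\ge\ell_{gh}(\sigma(j))\iff f(\sigma(i))\ge f(\sigma(j))\tag{5}
$$
fails only when $f(\sigma(i))<f(\sigma(j))$ and the two labels are equal.

Fix $j$. If (5) fails for some $i$, let $i_0$ be a failing index with the least value of $f(\sigma(i_0))$. Every failing $i$ satisfies $f(\sigma(i_0))\le f(\sigma(i))<f(\sigma(j))$. The fraction of failing $i$ is therefore at most $M(\sigma(j))-M(\sigma(i_0))$. This is less than $1/q$ because the two labels agree.

Let $H$ be the event that the random pair $(i,j)$ satisfies (5) for all $g,h\in U$. A union bound gives $\Pr[\text{not }H]\le m^2/q\le\delta^2$.

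Suppose that $G$ and $H$ hold and $i\ne j$. Put $v=x_{a_{\sigma(i)}}-x_{a_{\sigma(j)}}$ and $w=x_i-x_j$. By (5), the admissible choices of $u_{ij}$ are exactly the maximizers of $\langle g,v\rangle$ over $g\in U$. If $v\neq0$, these are within $\delta$ of $\operatorname{dir}v$, so (1) gives
$$\theta\le\frac{2\|v-w\|}{\|w\|}+\delta .$$
If $v=0$, the same bound holds because $\theta\le2$. By (2), $\|v-w\|\le3R_i+3R_j$. Hence (3) holds on $G\cap H$.

The failure of $H$ adds at most $4\delta^2$ to $\mathbb E\,\theta^2$. So (4) still holds with an absolute constant $C_0$, and Step 4 completes the proof. ∎
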